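\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tcW}{\widetilde{\mathcal{W}}}
\newcommand{\limfdd}{\stackrel{\mathrm{fdd}}{\longrightarrow}}

\begin{document}

\title{Aggregated regenerative traffic as shot noise:\\ a short proof of the scaling trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leipus, Pilipauskait\.e and Surgailis obtained Gaussian, stable and intermediate limits for the cumulative input of about $\lambda^\gamma$ independent sources at time scale $\lambda$, when the sources are (I) Poisson shot-noise processes or (II) regenerative processes with heavy-tailed cycles. We give a short, self-contained proof of all six limits under the original hypotheses. An exact formula for the characteristic functional and the strong law of large numbers show that, under slow or intermediate growth, a regenerative source may be replaced by the shot noise whose pulses are its centered cycles. The non-Gaussian limits for (II) thereby become Poisson computations. We need no tail estimates for randomly stopped sums, and the Gaigalas--Kaj limit for renewal processes, on which the original proof rests, comes out as an example.

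\medskip
\noindent{\it Keywords:} network traffic, heavy tails, shot-noise process, regenerative process, Palm inversion formula, scaling transition, Telecom process, stable L\'evy sheet, fractional Brownian sheet
\end{abstract}

\section{Introduction}

A standard model for the load on a communication link superposes independent copies $X_1,X_2,\dots$ of a stationary input $X$ with long-range dependence. When the number of sources grows as a power $\gamma>0$ of the time scale $\lambda$, the cumulative load is the random field (RF)
\begin{equation}\label{A}
A_{\lambda,\gamma}(x,y):=\sum_{i=1}^{\lfloor y\lambda^\gamma\rfloor}\int_0^{\lambda x}X_i(t)\dd t,\qquad x,y>0.
\end{equation}
One looks for an exponent $H$ and a RF $V_\gamma$ such that
\begin{equation}\label{conv}
\lambda^{-H}\big(A_{\lambda,\gamma}(x,y)-\E A_{\lambda,\gamma}(x,y)\big)\ \limfdd\ V_\gamma(x,y),\qquad\lambda\to\infty.
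\end{equation}

For heavy-tailed sources the answer typically changes at a critical value $\gamma_0$. Mikosch, Resnick, Rootz\'en and Stegeman \cite{MRRS} found a Gaussian limit under fast growth ($\gamma>\gamma_0$) and a stable limit under slow growth ($\gamma<\gamma_0$), for both ON/OFF and infinite source Poisson inputs; see \cite{PTL,MS} for other models. A third limit, the Telecom process, appears at $\gamma_0$. Gaigalas and Kaj \cite{GK} discovered it for renewal counting processes. It was represented as a Poisson integral in \cite{K,G}, and obtained for Poisson inputs in \cite{KT} and for ON/OFF inputs in \cite{DK11}.

Leipus, Pilipauskait\.e and Surgailis \cite{LPS} established this trichotomy for two general classes: (I) shot noise with random pulses (their Theorem 2) and (II) regenerative processes (their Theorems 4--6). Most of the difficulty lies in class (II). For the stable limit they follow \cite{MRRS} and replace the random number of cycles by its mean, which takes tail bounds for stopped sums in several ranges. For the intermediate limit they follow \cite{DK11} and use a second decomposition to reduce the problem to \cite{GK}. Both arguments are written out for one-dimensional distributions. The theorem of \cite{GK} is itself substantial. Later approaches use moment measures of all orders \cite{DK13} or, for one-dimensional distributions, large deviations \cite[Sec.~6]{LPS}. Kaj and Martin-L\"of \cite{KM} prove its analogue for inverse subordinators by Laplace transforms and recursive integral equations, and remark that they found no proof making more direct use of the Poisson structure of the limit.

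The present paper proves Theorems 2 and 4--6 of \cite{LPS}, for all finite-dimensional distributions, by reducing the non-Gaussian limits of class (II) to class (I). Let $S$ be a centered linear functional of a regenerative input with mean cycle length $\mu$. The reduction rests on the identity
\begin{equation}\label{key}
\E\e^{\ii S}-1=\frac1\mu\int_\R\big(\E\e^{\ii\xi(u)}-1\big)\,\E\e^{\ii\eta(u)}\dd u,
\end{equation}
where $\xi(u)$ is the contribution to $S$ of a cycle starting at time $u$, and $\eta(u)$ is the contribution of all earlier cycles. Without the last factor, the right-hand side is the log-characteristic function of a shot-noise functional. That factor tends to $1$ by the law of large numbers, because the normalization is chosen for many sources and $\eta(u)$ comes from just one.

Section \ref{s:lim} defines the limit RFs and reduces \eqref{conv} to a statement about one source. Section \ref{s:shot} treats class (I). Section \ref{s:reg} proves \eqref{key}, deduces the limits for class (II), and ends with three examples outside the hypotheses of \cite[Theorem~6]{LPS}. Beyond elementary probability we use only the basic formulas for Poisson integrals and the Marcinkiewicz--Zygmund strong law.

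Several ingredients are borrowed. The two Gaussian limits and the intermediate limit for class (I) already have short proofs in \cite{LPS}, which we essentially repeat for completeness. Replacing a pulse by its total mass and bounding the error by Minkowski's inequality also comes from \cite{LPS}; here it takes a single estimate. Identity \eqref{key} is an elementary consequence of the classical Palm inversion formula, and Palm theory was applied to input processes in \cite{MS}. Relations between the transforms of stationary and zero-delayed processes, combined with the law of large numbers, occur in \cite[Sec.~2]{KM} and \cite[Sec.~6]{LPS}. Our contribution is the comparison with shot noise in Proposition \ref{p:comp}.

\smallskip
{\it Notation.} Limits are taken as $\lambda\to\infty$ unless stated otherwise, and $\limfdd$ is weak convergence of finite-dimensional distributions. Constants $C$ are nonrandom and independent of $\lambda$. Processes are jointly measurable, and $x_+:=x\vee0$. We put $\Psi(z):=\e^{\ii z}-1-\ii z$, so that $|\Psi(z)|\le2(|z|\wedge z^2)\le2|z|^p$ for $z\in\R$ and $1\le p\le2$.

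\section{Limit random fields}\label{s:lim}

A \emph{test function} is a finite sum $f=\sum_k\theta_k\one_{(0,x_k]}$ with $\theta_k\in\R$ and $x_k>0$. Each limit RF $V$ below has independent stationary increments in $y$. Its law is therefore determined by its \emph{exponent} $K$, given by
\[
\E\exp\Big\{\ii\sum_k\theta_kV(x_k,y)\Big\}=\e^{yK(f)},\qquad y>0.
\]

The \emph{fractional Brownian sheet} $B_{H_1,1/2}$ has exponent
\begin{equation}\label{Kgauss}
K(f)=-\frac14\sum_{k,l}\theta_k\theta_l\big(x_k^{2H_1}+x_l^{2H_1}-|x_k-x_l|^{2H_1}\big).
\end{equation}

The \emph{stable L\'evy sheet} $L_\alpha$, $1<\alpha<2$, with parameters $c_\pm\ge0$, $c_++c_->0$, has exponent
\begin{equation}\label{Kstable}
K(f)=\int_\R\psi(f(u))\dd u,\qquad\psi(\theta):=\int_0^\infty\big(c_+\Psi(\theta r)+c_-\Psi(-\theta r)\big)\,\alpha r^{-\alpha-1}\dd r.
\end{equation}
In the usual parametrization its scale $\sigma$ satisfies $\sigma^\alpha=(c_++c_-)\Gamma(1-\alpha)\cos\frac{\pi\alpha}2$, and its skewness is $(c_+-c_-)/(c_++c_-)$.

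Let $\mathbb W$ be the space of integrable functions on $\R$ that vanish on $(-\infty,0)$, and let $\nu$ be a $\sigma$-finite measure on $\mathbb W$ with
\begin{equation}\label{nu}
\int_{\R\times\mathbb W}\Big(\Big|\int_0^xw(t-u)\dd t\Big|\wedge\Big|\int_0^xw(t-u)\dd t\Big|^2\Big)\dd u\,\nu(\mathrm dw)<\infty,\qquad x>0.
\end{equation}
The \emph{intermediate RF} $J_\nu(x,y)$ is the integral of $\int_0^xw(t-u)\dd t$ over $(u,v,w)\in\R\times(0,y]\times\mathbb W$ against a centered Poisson random measure with intensity $\mathrm du\dd v\,\nu(\mathrm dw)$. A centered Poisson integral of $h$ with intensity $n$ has characteristic function $\theta\mapsto\exp\int\Psi(\theta h)\dd n$ and variance $\int h^2\dd n$. Thus $J_\nu$ has exponent
\begin{equation}\label{Knu}
K(f)=\int_{\R\times\mathbb W}\Psi\Big(\int_0^\infty f(u+t)w(t)\dd t\Big)\dd u\,\nu(\mathrm dw).
\end{equation}
The \emph{Telecom RF} with parameters $\alpha\in(1,2)$ and $c>0$ is obtained when $\nu$ is the image of $\alpha c\,r^{-\alpha-1}\dd r$ under $r\mapsto\one_{[0,r)}$. Its exponent is
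\begin{equation}\label{Ktel}
K(f)=\int_0^\infty G_f(r)\,\alpha c\,r^{-\alpha-1}\dd r,\qquad G_f(r):=\int_\R\Psi\Big(\int_u^{u+r}f(t)\dd t\Big)\dd u.
\end{equation}

Given $H$ and a test function $f$, put
\[
f_\lambda(t):=\lambda^{-H}f(t/\lambda),\qquad S_\lambda:=\int_\R f_\lambda(t)\big(X(t)-\E X(t)\big)\dd t.
\]
To prove \eqref{conv} for a limit with exponent $K$, it suffices to show that
\begin{equation}\label{goal}
\lambda^\gamma\big(\E\e^{\ii S_\lambda}-1\big)\to K(f)\qquad\text{for every test function }f.
\end{equation}
Indeed, take a linear combination of values of the left-hand side of \eqref{conv} at points with ordinates $y_1<\dots<y_q$, and let $y_0:=0$. It is a sum of $q$ independent blocks. The $l$th block is a sum of $\lfloor y_l\lambda^\gamma\rfloor-\lfloor y_{l-1}\lambda^\gamma\rfloor$ independent copies of $S_\lambda$, formed with some test function $f^{(l)}$. By \eqref{goal}, the characteristic function tends to $\exp\sum_l(y_l-y_{l-1})K(f^{(l)})$, as required.

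Both Gaussian limits start from the same variance computation. Suppose that $X$ has finite variance and
\begin{equation}\label{cov}
\mathrm{Cov}(X(0),X(t))\sim c_Xt^{2H_1-2},\quad t\to\infty\qquad(c_X>0,\ \tfrac12<H_1<1).
\end{equation}
Then $v(T):=\mathrm{Var}\int_0^TX=2\int_0^T(T-t)\,\mathrm{Cov}(X(0),X(t))\dd t\sim C_X^2T^{2H_1}$, where $C_X^2:=c_X/(H_1(2H_1-1))$. The covariance of $\int_0^TX$ and $\int_0^{T'}X$ is $\frac12(v(T)+v(T')-v(|T-T'|))$. Hence, if $H=H_1+\gamma/2$ and $K$ is the exponent of $C_XB_{H_1,1/2}$,
\begin{equation}\label{var}
-\tfrac12\lambda^\gamma\,\E S_\lambda^2\to K(f).
\end{equation}

\section{Shot-noise inputs}\label{s:shot}

Let $W$ be a random pulse in $\mathbb W$ with $\int_0^\infty(\E|W(t)|+\E W(t)^2)\dd t<\infty$, and let $\cW:=\int_0^\infty W(t)\dd t$. The shot-noise input is
\begin{equation}\label{shot}
X(t):=\sum_jW_j(t-T_j),
\end{equation}
where $\{T_j\}$ is a unit-rate Poisson process on $\R$ and the $W_j$ are i.i.d.\ copies of $W$, independent of $\{T_j\}$.

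\begin{theorem}[{\cite[Theorem 2]{LPS}}]\label{t:shot}
Let $\gamma>0$ and let $X$ be as in \eqref{shot}.

\smallskip\noindent
(i) Assume \eqref{cov}, put $H:=H_1+\gamma/2$, and suppose that for some $\delta>0$
\begin{equation}\label{lyap}
\lambda^{1+\gamma}\int_\R\E\Big|\lambda^{1-H}\int_0^1W(\lambda(t-u))\dd t\Big|^{2+\delta}\dd u\to0.
\end{equation}
Then \eqref{conv} holds with $V_\gamma=C_XB_{H_1,1/2}$.

\smallskip\noindent
(ii) Let $1<\alpha<2$ and $x^\alpha\P(\pm\cW>x)\to c_\pm$ as $x\to\infty$, where $c_++c_->0$. Suppose that
\begin{equation}\label{decay}
\E|W(t)|^p\le C(1\vee t)^{-p-\delta},\qquad t>0,
\end{equation}
for some $p\in[1,\alpha)$ and some $\delta$ with $1\wedge\delta>(1-p/\alpha)(1+\gamma)$. Then \eqref{conv} holds with $H=(1+\gamma)/\alpha$ and $V_\gamma=L_\alpha$, with parameters $c_\pm$.

\smallskip\noindent
(iii) Let $\nu$ satisfy \eqref{nu}, and let $P_\lambda$ be the law of the pulse $\lambda^{1-H}W(\lambda\,\cdot)$. Suppose that for $\lambda>1$ the measure $\lambda^{1+\gamma}P_\lambda$ has a density $g_\lambda\le C$ with respect to $\nu$, and that $g_\lambda\to1$ $\nu$-a.e. Then \eqref{conv} holds with $V_\gamma=J_\nu$.
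\end{theorem}

In \cite{LPS} the measure $\nu$ is also assumed to have a scaling property, which the proof does not need.

Fix a test function $f$. A pulse $W$ arriving at time $u$ contributes to $\int f_\lambda X$ the amount
\begin{equation}\label{split}
\xi_W(u):=\int_0^\infty f_\lambda(u+t)W(t)\dd t=\cW f_\lambda(u)+\rho_W(u),
\end{equation}
where $\rho_W(u):=\int_0^\infty(f_\lambda(u+t)-f_\lambda(u))W(t)\dd t$. For a real random function $\zeta$ with $\int_\R\E|\zeta(u)|\dd u<\infty$, write
\[
K_\lambda(\zeta):=\lambda^\gamma\int_\R\E\Psi(\zeta(u))\dd u.
\]
Since $S_\lambda$ is the centered Poisson integral of $\xi_W$, we have $\E\e^{\ii S_\lambda}=\exp\{\lambda^{-\gamma}K_\lambda(\xi_W)\}$. So \eqref{goal} follows from
\begin{equation}\label{goalshot}
K_\lambda(\xi_W)\to K(f).
\end{equation}

The next three lemmas serve both classes of inputs. Call a random function $\rho$, depending on $\lambda$, \emph{negligible} if $\lambda^\gamma\int_\R\E|\rho(u)|^p\dd u\to0$ for some $p\in[1,2]$.

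\begin{lem}\label{l:negl}
If $K_\lambda(\zeta)$ converges and $\rho$ is negligible, then $K_\lambda(\zeta+\rho)$ converges to the same limit.
\end{lem}

\begin{proof}
We have $K_\lambda(\rho)\to0$ because $|\Psi(z)|\le2|z|^p$. The identities
\begin{equation}\label{cross}
\Psi(a+b)-\Psi(a)-\Psi(b)=(\e^{\ii a}-1)(\e^{\ii b}-1),\qquad|\e^{\ii a}-1|^2=-2\,\mathrm{Re}\,\Psi(a)
\end{equation}
and the Cauchy--Schwarz inequality give $|K_\lambda(\zeta+\rho)-K_\lambda(\zeta)-K_\lambda(\rho)|^2\le4|K_\lambda(\zeta)||K_\lambda(\rho)|\to0$. (This is a classical inequality for negative definite functions.)
\end{proof}

\begin{lem}\label{l:rho}
Let $p\ge1$, $0<\delta<1$ and $\E|W(t)|^p\le Ct^{-p-\delta}$ for $t>0$. Then
\[
\int_\R\E|\rho_W(u)|^p\dd u\le C\lambda^{1-\delta-pH}.
\]
\end{lem}

\begin{proof}
An interval of length $\lambda x_k$ and its shift by $t$ differ on a set of measure $2(t\wedge\lambda x_k)$. Hence $\|f_\lambda(\cdot+t)-f_\lambda\|_p\le C\lambda^{-H}(t\wedge\lambda)^{1/p}$. By Minkowski's inequality, the norm of $\rho_W$ in $L^p(\mathrm du\times\P)$ is at most
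\[
C\lambda^{-H}\int_0^\infty(t\wedge\lambda)^{1/p}\,t^{-1-\delta/p}\dd t=C\lambda^{-H+(1-\delta)/p}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:tail}
Let $1<\alpha<2$, and let $R\ge0$ satisfy $\P(R>x)\le Cx^{-\alpha}$ for $x>0$. Let $G(r)=\int_0^rG'(s)\dd s$ with $|G'(s)|\le C(s\wedge1)$. Then $b^\alpha\E G(R/b)$ is bounded in $b>0$. If also $x^\alpha\P(R>x)\to c$ as $x\to\infty$, then
\[
b^\alpha\E G(R/b)\to\int_0^\infty G(r)\,\alpha c\,r^{-\alpha-1}\dd r,\qquad b\to\infty.
\]
\end{lem}

\begin{proof}
By Fubini's theorem, $b^\alpha\E G(R/b)=\int_0^\infty G'(r)\,b^\alpha\P(R>br)\dd r$. The integrand is dominated by the integrable function $C(r\wedge1)r^{-\alpha}$. Under the second assumption the integral therefore tends to $c\int_0^\infty G'(r)r^{-\alpha}\dd r$, and it remains to integrate by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shot}]
We check \eqref{goalshot} in each case.

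\smallskip\noindent
(i) The expression in \eqref{lyap} equals $\lambda^\gamma\int_\R\E|\lambda^{-H}\int_0^\lambda W(t-u)\dd t|^{2+\delta}\dd u$. Using it with each $\lambda x_k$ in place of $\lambda$, we get $\lambda^\gamma\int\E|\xi_W|^{2+\delta}\dd u\to0$. Moreover $\int\E\xi_W^2\dd u=\E S_\lambda^2$. For every $\epsilon>0$,
\[
|\Psi(z)+z^2/2|\le z^2\wedge|z|^3\le\epsilon z^2+\epsilon^{-\delta}|z|^{2+\delta}.
\]
Together with \eqref{var}, this gives $\limsup|K_\lambda(\xi_W)-K(f)|\le2\epsilon|K(f)|$. Let $\epsilon\to0$.

\smallskip\noindent
(ii) Apply Lemma \ref{l:tail} with $R=(\pm\cW)_+$, $G(r)=\Psi(\pm\theta r)$ and $b=\lambda^H$, and add the two limits. This gives $\lambda^{1+\gamma}\E\Psi(\theta\lambda^{-H}\cW)\to\psi(\theta)$. Since $f$ has bounded support and finitely many values,
\[
K_\lambda(\cW f_\lambda)=\lambda^{1+\gamma}\int_\R\E\Psi\big(f(u)\lambda^{-H}\cW\big)\dd u\to\int_\R\psi(f(u))\dd u.
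\]
Decreasing $\delta$ if necessary, we may assume $(1-p/\alpha)(1+\gamma)<\delta<1$. By Lemma \ref{l:rho},
\[
\lambda^\gamma\int_\R\E|\rho_W(u)|^p\dd u\le C\lambda^{(1-p/\alpha)(1+\gamma)-\delta}\to0.
\]
Now \eqref{split} and Lemma \ref{l:negl} give \eqref{goalshot}.

\smallskip\noindent
(iii) We have $\xi_W(\lambda u)=\int_0^\infty f(u+t)\lambda^{1-H}W(\lambda t)\dd t$, so
\[
K_\lambda(\xi_W)=\int_{\R\times\mathbb W}\Psi\Big(\int_0^\infty f(u+t)w(t)\dd t\Big)g_\lambda(w)\dd u\,\nu(\mathrm dw).
\]
This tends to \eqref{Knu} by \eqref{nu} and dominated convergence.
\end{proof}

\section{Regenerative inputs}\label{s:reg}

A \emph{cycle} is a pair $(Z,W)$, where $Z>0$ has mean $\mu<\infty$ and $W$ is a pulse vanishing outside $[0,Z)$, with $\E\int|W|<\infty$. The two components may be dependent. Take i.i.d.\ cycles $(Z_j,W_j)$, $j\in\mathbb Z$, and lay them end to end so that $(Z_0,W_0)=(Z,W)$ occupies $[0,Z)$. Call the resulting process $X^\circ$. The \emph{stationary regenerative input} $X$ is defined by the inversion formula
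\begin{equation}\label{palm}
\E F(X)=\frac1\mu\,\E\int_0^ZF\big(X^\circ(s+\cdot)\big)\dd s
\end{equation}
for bounded measurable functionals $F$; the formula then extends to integrable ones. On $[0,\infty)$ this is the process of \cite[Sec.~5]{LPS}; see also \cite[Ch.~8 and 10]{Th}. To see that $X$ is stationary, put $h(s):=F(X^\circ(s+\cdot))$. Then $\int_t^{Z+t}h-\int_0^Zh=\int_Z^{Z+t}h-\int_0^th$, which has mean zero because $X^\circ(Z+\cdot)$ has the law of $X^\circ$.

By \eqref{palm}, $m:=\E X(t)=\E\cW/\mu$. Define the \emph{centered pulse} and its mass by
\[
\tW:=W-m\one_{[0,Z)},\qquad\tcW:=\int_0^\infty\tW(t)\dd t=\cW-mZ,
\]
so that $\E\tcW=0$. The basic assumptions of \cite{LPS} are
\begin{gather}
\sup_t|W(t)|\le C,\label{bdd}\\
\P(Z>t)\sim c_Zt^{-\alpha},\quad t\to\infty\qquad(c_Z>0,\ 1<\alpha<2).\label{Z}
\end{gather}
The first gives $|\tW|\le C\one_{[0,Z)}$, so together they imply
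\begin{equation}\label{weak}
\P\Big(\int_0^\infty|\tW(s)|\dd s>t\Big)\le Ct^{-\alpha},\qquad\E|\tW(t)|\le Ct^{-\alpha},\qquad t>0.
\end{equation}

\subsection{Gaussian limit}

\begin{theorem}[{\cite[Theorem 4]{LPS}}]\label{t:gauss}
Assume \eqref{bdd}, and \eqref{cov} with $H_1=(3-\alpha)/2$, $1<\alpha<2$. Then for every $\gamma>\alpha-1$, \eqref{conv} holds with $H=H_1+\gamma/2$ and $V_\gamma=C_XB_{H_1,1/2}$.
\end{theorem}

\begin{proof}
Here $H>1$, so $|S_\lambda|\le C\lambda^{1-H}\to0$. As $\E S_\lambda=0$, it follows that $\E\e^{\ii S_\lambda}-1=-\frac12(1+o(1))\E S_\lambda^2$. Thus \eqref{var} gives \eqref{goal}.
\end{proof}

\subsection{Comparison with shot noise}

The next proposition says that for $\gamma\le\alpha-1$ the input $X$ has the same limits in \eqref{conv} as the shot noise with pulse $\tW$ and arrival rate $1/\mu$.

\begin{prop}\label{p:comp}
Assume \eqref{weak} with $1<\alpha<2$. Let $0<\gamma\le\alpha-1$ and $H=(1+\gamma)/\alpha$. Then for every test function $f$,
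\[
\lambda^\gamma\big(\E\e^{\ii S_\lambda}-1\big)=\mu^{-1}K_\lambda(\xi_{\tW})+o(1).
\]
\end{prop}

\begin{proof}
Note that $1/\alpha<H\le1$. Put $Y:=X-m$ and $Y^\circ:=X^\circ-m$, so that $Y^\circ=\tW$ on $[0,Z)$. Let
\[
\xi(u):=\xi_{\tW}(u)=\int_0^Zf_\lambda(u+v)Y^\circ(v)\dd v,\qquad\eta(u):=\int_{-\infty}^0f_\lambda(u+v)Y^\circ(v)\dd v,
\]
and $\varphi(u):=\E\e^{\ii\xi(u)}-1$. Since $\int\E\xi(u)\dd u=\E\tcW\int f_\lambda=0$, we have
\begin{equation}\label{Kphi}
K_\lambda(\xi)=\lambda^\gamma\int_\R\varphi(u)\dd u.
\end{equation}

\noindent\underline{Step 1.} \emph{Identity \eqref{key}.} The fundamental theorem of calculus, applied to the absolutely continuous function $t\mapsto\exp\{\ii\int_{-\infty}^tf_\lambda Y\}$, gives
\[
\e^{\ii S_\lambda}-1=\int_\R\ii f_\lambda(t)Y(t)\exp\Big\{\ii\int_{-\infty}^0f_\lambda(t+v)Y(t+v)\dd v\Big\}\dd t.
\]
Take expectations, apply \eqref{palm} to $X(t+\cdot)$, which has the law of $X$, and substitute $t=u+s$:
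\begin{align*}
\mu\big(\E\e^{\ii S_\lambda}-1\big)
&=\E\int_0^Z\!\!\int_\R\ii f_\lambda(t)Y^\circ(s)\exp\Big\{\ii\int_{-\infty}^0f_\lambda(t+v)Y^\circ(s+v)\dd v\Big\}\dd t\dd s\\
&=\int_\R\E\int_0^Z\ii f_\lambda(u+s)Y^\circ(s)\exp\Big\{\ii\int_{-\infty}^sf_\lambda(u+v)Y^\circ(v)\dd v\Big\}\dd s\dd u.
\end{align*}
Fubini's theorem applies because $\|f_\lambda\|_1\,\E\int|\tW|<\infty$. The last integrand is the derivative in $s$ of the exponential, so its integral over $[0,Z]$ is $\e^{\ii\eta(u)}(\e^{\ii\xi(u)}-1)$. Here $\xi(u)$ depends only on cycle $0$, and $\eta(u)$ only on the cycles $j<0$. By independence,
\begin{equation}\label{ident}
\mu\big(\E\e^{\ii S_\lambda}-1\big)=\int_\R\varphi(u)\,\E\e^{\ii\eta(u)}\dd u.
\end{equation}

\noindent\underline{Step 2.} \emph{$\lambda^\gamma\int|\varphi|$ is bounded.} Since $\E\tcW=0$, the first part of Lemma \ref{l:tail}, with $R=(\pm\tcW)_+$ and $b=1/|\theta|$, gives $|\E\e^{\ii\theta\tcW}-1|=|\E\Psi(\theta\tcW)|\le C|\theta|^\alpha$. By \eqref{split} and $|\e^{\ii a}-\e^{\ii a'}|\le|a-a'|$,
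\[
|\varphi(u)|\le C|f_\lambda(u)|^\alpha+\E|\rho_{\tW}(u)|.
\]
Use Lemma \ref{l:rho} with $p=1$ and $\delta=\alpha-1$. As $\gamma=\alpha H-1$, we obtain for $\lambda\ge1$
\begin{equation}\label{phi}
\lambda^\gamma\int_\R|\varphi(u)|\dd u\le C\lambda^{\gamma+1-\alpha H}+C\lambda^{\gamma+2-\alpha-H}=C+C\lambda^{(\alpha-1)(H-1)}\le C.
\end{equation}

\noindent\underline{Step 3.} \emph{$\eta$ is uniformly small where $\varphi\ne0$.} Let $M(t):=\int_{-t}^0Y^\circ(v)\dd v$ for $t\ge0$. If the time $-t$ falls in cycle $-n$, then
\[
|M(t)|\le\Big|\sum_{j=1}^{n-1}\tcW_{-j}\Big|+\int_0^\infty|\tW_{-n}(s)|\dd s.
\]
The Marcinkiewicz--Zygmund strong law \cite[Sec.~6.7]{Gut} states that the $n$th partial sum of centered i.i.d.\ variables with a finite moment of order $p\in[1,2)$ is $o(n^{1/p})$ a.s. By \eqref{weak}, $\int|\tW|$ has a finite moment of order $1/H\in[1,\alpha)$. So the first term above is $o(n^H)$ a.s., and the second is too, by the Borel--Cantelli lemma. Also $n\sim t/\mu$ a.s.\ as $t\to\infty$. Thus the continuous function $M$ is $o(t^H)$ a.s., and with $x_*:=\max_kx_k$,
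\[
\epsilon_\lambda:=\lambda^{-H}\sup_{0\le t\le\lambda x_*}|M(t)|\to0\quad\text{a.s.}
\]
For $u>\lambda x_*$ we have $\xi(u)=0$, and hence $\varphi(u)=0$. For $u\le\lambda x_*$,
\[
|\eta(u)|=\lambda^{-H}\Big|\sum_k\theta_k\big(M(u_+)-M((u-\lambda x_k)_+)\big)\Big|\le C\epsilon_\lambda.
\]
Combining this with \eqref{Kphi}--\eqref{phi}, we conclude that
\[
\big|\mu\lambda^\gamma(\E\e^{\ii S_\lambda}-1)-K_\lambda(\xi)\big|\le\lambda^\gamma\int_\R|\varphi(u)|\,\E|\e^{\ii\eta(u)}-1|\dd u\le C\,\E(1\wedge\epsilon_\lambda)\to0.\qedhere
\]
\end{proof}

\subsection{Stable limit}

\begin{theorem}[{\cite[Theorem 5]{LPS}}]\label{t:stable}
Assume \eqref{bdd}, \eqref{Z} and $x^\alpha\P(\pm\tcW>x)\to c_\pm$ as $x\to\infty$, where $c_++c_->0$. Then for every $0<\gamma<\alpha-1$, \eqref{conv} holds with $H=(1+\gamma)/\alpha$ and $V_\gamma=L_\alpha$, with parameters $c_\pm/\mu$.
\end{theorem}

\begin{proof}
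The bounded pulse $\tW$ satisfies the hypotheses of Theorem \ref{t:shot}(ii) with $p=1$ and $\delta=\alpha-1$, because $(1-1/\alpha)(1+\gamma)<\alpha-1$ is equivalent to $\gamma<\alpha-1$. We showed in the proof of that theorem that $K_\lambda(\xi_{\tW})\to\int\psi(f(u))\dd u$. Proposition \ref{p:comp} now gives \eqref{goal}.
\end{proof}

\subsection{Intermediate limit}

\begin{theorem}[{\cite[Theorem 6]{LPS}}]\label{t:inter}
Assume \eqref{bdd}, \eqref{Z} and, for some $\delta>0$,
\begin{equation}\label{light}
\P(|\cW|>t)\le Ct^{-\alpha-\delta},\qquad\E|W(t)|\le Ct^{-\alpha-\delta},\qquad t\ge1.
\end{equation}
Then for $\gamma=\alpha-1$, \eqref{conv} holds with $H=1$ and $V_\gamma=-mJ$, where $J$ is the Telecom RF with parameters $\alpha$ and $c_Z/\mu$.
\end{theorem}

\begin{proof}
Consider first a rectangular pulse $a\one_{[0,Z)}$, $a\in\R$. The function $G_f$ in \eqref{Ktel} vanishes at $0$ and is absolutely continuous, with
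\[
|G_f'(r)|=\Big|\int_\R f(u+r)\big(\e^{\ii\int_u^{u+r}f}-1\big)\dd u\Big|\le\|f\|_1\big(2\wedge r\|f\|_\infty\big).
\]
Rescaling time by $\lambda$ and applying Lemma \ref{l:tail} to $G_{af}$, we get
\begin{equation}\label{rect}
K_\lambda\big(\xi_{a\one_{[0,Z)}}\big)=\lambda^\alpha\,\E G_{af}(Z/\lambda)\to\int_0^\infty G_{af}(r)\,\alpha c_Z\,r^{-\alpha-1}\dd r.
\end{equation}
The limit is $\mu$ times the exponent of $aJ$.

By \eqref{split}, $\xi_{\tW}=\xi_{-m\one_{[0,Z)}}+\cW f_\lambda+\rho_W$. We claim that the last two terms are negligible. We may assume $\alpha+\delta<2$, and by \eqref{bdd} the second bound in \eqref{light} holds for all $t>0$. Choose $p\in(\alpha,\alpha+\delta)$, so that $\E|\cW|^p<\infty$. Then
\[
\lambda^{\alpha-1}\int_\R\E|\cW f_\lambda(u)|^p\dd u\le C\lambda^{\alpha-p}\to0,\qquad\lambda^{\alpha-1}\int_\R\E|\rho_W(u)|\dd u\le C\lambda^{-\delta}\to0,
\]
where the second estimate is Lemma \ref{l:rho} with $(1,\alpha+\delta-1)$ in place of $(p,\delta)$. By Lemma \ref{l:negl} and \eqref{rect}, $\mu^{-1}K_\lambda(\xi_{\tW})$ tends to the exponent of $-mJ$. Proposition \ref{p:comp} gives \eqref{goal}.
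\end{proof}

\subsection{Examples}

The proofs are now complete. The following examples show that Proposition \ref{p:comp} also gives intermediate limits when \eqref{bdd} or \eqref{light} fails. Throughout, $\gamma=\alpha-1$ and $H=1$.

\paragraph{Example 1.} (Renewal counting process.) Assume \eqref{Z}, and let $N(t)$ count the regeneration points in $(0,t]$. Take $W:=(Z\wedge1)^{-1}\one_{[0,Z\wedge1)}$. Then $\cW=1$, $m=1/\mu$ and $0\le W(t)\le t^{-1}\one_{(0,1)}(t)$ for $t>0$. Hence \eqref{weak} and \eqref{light} hold for all $t>0$. The proof of Theorem \ref{t:inter} used \eqref{bdd} only to secure these bounds, so it applies. Since $|N(t)-\int_0^tX|\le1$ and $\lambda^{\alpha-2}\to0$, we obtain
\[
\lambda^{-1}\sum_{i=1}^{\lfloor y\lambda^{\alpha-1}\rfloor}\big(N_i(\lambda x)-\lambda x/\mu\big)\ \limfdd\ -\mu^{-1}J(x,y).
\]
This is the finite-dimensional convergence of \cite{GK} for tails as in \eqref{Z}.

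\paragraph{Example 2.} (Renewal-reward process.) Assume \eqref{Z}, and let $W=R\one_{[0,Z)}$ with $R$ bounded and independent of $Z$. The intermediate limit for this input is left open in \cite[Sec.~5.4]{LPS}. Here $\tW=(R-\E R)\one_{[0,Z)}$. Apply Lemma \ref{l:tail} to $G=\E G_{(R-\E R)f}$ as in \eqref{rect}, and then Proposition \ref{p:comp}. This gives \eqref{conv} with $V_\gamma=J_\nu$, where $\nu$ is the image of $\P(R-\E R\in\mathrm da)\,\alpha c_Z\mu^{-1}r^{-\alpha-1}\dd r$, $a\ne0$, under $(a,r)\mapsto a\one_{[0,r)}$.

\paragraph{Example 3.} (ON/OFF process with equal tail indices, a case excluded in \cite{DK11}.) Let $Z=Z'+Z''$ and $W=\one_{[0,Z')}$, where $Z',Z''>0$ are independent, $\P(Z'>t)\sim c't^{-\alpha}$ and $\P(Z''>t)\sim c''t^{-\alpha}$. Then \eqref{weak} holds and $\tW=(1-m)\one_{[0,Z')}-m\one_{[Z',Z)}$. Write $\xi_{\tW}=\xi'+\xi''$ accordingly. By \eqref{cross},
\[
|K_\lambda(\xi_{\tW})-K_\lambda(\xi')-K_\lambda(\xi'')|\le\lambda^{\alpha-1}\,\E\big[\|\xi'\|_\infty\|\xi''\|_1\big]\le C\lambda^{\alpha-2}\,\E Z'\,\E Z''\to0.
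\]
Delaying a pulse only shifts the variable $u$, so \eqref{rect} applies to both $\xi'$ and $\xi''$. By Proposition \ref{p:comp}, \eqref{conv} holds with $V_\gamma=(1-m)J'-mJ''$, where $J'$ and $J''$ are independent Telecom RFs with parameters $(\alpha,c'/\mu)$ and $(\alpha,c''/\mu)$.

\end{document}
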